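\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathtt{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\PT}{\mathrm{PT}}
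\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Algebraicity of orbifold PT partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the descendent PT partition functions of all toric 3-orbifolds and all Fano 3-orbifolds are algebraic functions. They are rational if the orbifold is Gorenstein away from finitely many points. We show that rationality fails in general, already for $\PP(1,3,5)\times\PP^1$ with no insertions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Pandharipande and Thomas conjectured that the generating series of stable pair invariants of a smooth projective 3-fold, in a fixed curve class and with arbitrary descendent insertions, is a rational function \cite{PT1,PT2}. Rationality is what gives a meaning to the change of variables in the GW/PT correspondence. The conjecture was proved for Calabi-Yau 3-folds by Toda and Bridgeland \cite{Toda,Bri}, and for local curves and toric 3-folds by Pandharipande and Pixton \cite{PP1,PP2}. For primary insertions on semi-Fano 3-folds it follows from the work of Pardon \cite{Pard}. Recently Anderson and Joyce \cite{AJ} and Karpov and Moreira \cite{KM} have proved it for Fano 3-folds by wall-crossing.

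Much less is known for orbifolds. For toric CY 3-orbifolds with transverse $A_{n-1}$ singularities, the DT vertex is computed in \cite{BCY}, and Lin \cite{Lin2} compares it with the PT vertex and expresses the latter by loop Schur functions. The DT theory of $[\C^2/\Z_n]\times\PP^1$ is solved in \cite{Zhou}. Beentjes, Calabrese and Rennemo \cite{BCR} prove a rationality theorem for projective CY 3-orbifolds by motivic methods, which do not apply to descendents. All these orbifolds are Gorenstein. Descendent PT invariants of an arbitrary projective 3-orbifold are defined in \cite{Lin1}, where the question of their rationality is raised.

In this paper we answer this question for all toric and all Fano 3-orbifolds, with no condition on the stabilizers. Let $Z_{\beta,\nu}(\X;\tau)$ be the generating series of the integrals of a descendent insertion $\tau$ over the moduli spaces of stable pairs of curve class $\beta$ and virtual dimension $\nu$. It has one variable for each element of a basis of the classes of $0$-dimensional sheaves. In the non-equivariant theory $\nu$ is determined by $\tau$, so this is the whole partition function in class $\beta$.

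\begin{theorem}[see Theorem \ref{algebraicity} and Lemma \ref{examples}]\label{main1}
Let $\X$ be a Fano 3-orbifold, or a quasi-projective toric 3-orbifold with its torus action. Then every series $Z_{\beta,\nu}(\X;\tau)$ is an algebraic function.
\end{theorem}

The same holds for local orbifold curves, local orbifold surfaces, and the bundles $\PP(L\oplus\OO)$ over arbitrary projective orbifold surfaces. All of these are \emph{admissible} in the sense of Definition \ref{admissible}. We say that $\X$ is Gorenstein at a point if the stabilizer acts trivially on $K_{\X}$ there.

\begin{theorem}[see Theorem \ref{rationality}]\label{main2}
Let $\X$ be admissible and Gorenstein away from finitely many points. Then $\sum_\nu Z_{\beta,\nu}(\X;\tau)$ is a rational function whose denominator is a product of factors $1\pm q^a$.
\end{theorem}

In particular, rationality holds with all descendents for every toric CY 3-orbifold, whether or not it satisfies the hard Lefschetz condition. The Gorenstein condition cannot be dropped.

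\begin{theorem}[see Theorem \ref{irrationality}]\label{main3}
The toric Fano 3-orbifold $\PP(1,3,5)\times\PP^1$ has a curve class whose non-equivariant PT partition function $Z(q_0,q_1,q_2,q_3)$ without insertions satisfies
\[
Z(0,1,q_2,q_3)=\frac{2q_2}{\sqrt{1+8q_2^2q_3}}.
\]
Hence this partition function is not rational.
\end{theorem}

As in \cite{Toda,Bri,BCR,AJ,KM}, we cross a sequence of walls which is periodic under tensoring by an ample line bundle. There are three difficulties.

First, on a toric orbifold the intermediate moduli spaces need not be quasi-smooth. We replace sheaves on $\X$ by sheaves on the CY 4-fold $K_{\X}$ and use the virtual classes of Oh and Thomas \cite{OT}.

Second, we need a wall-crossing formula whose terms are visibly periodic. Our formula has the shape predicted by Joyce's theory \cite{Joy}; see \cite{BKLT} for equivariant CY4 categories. We derive it directly from the flags of Mochizuki \cite{Moc} and the master spaces of Thaddeus \cite{Tha}. By integrating over the weights of the flag, we avoid having to define invariants of strictly semistable sheaves.

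The third difficulty is the essential one. On a variety, the terms of the wall-crossing formula are quasi-polynomials in the twisting parameters, and rationality follows at once. Along a curve of non-Gorenstein points, the symmetrized Euler form pairs curves nontrivially with points, and the terms become hypergeometric. Their sum is an iterated residue of a rational function, and such residues are in general transcendental. We prove that in our case the sum can be rearranged as a finite sum over rooted trees, and that each tree is summed by Lagrange--Good inversion \cite{Good}. The tree expansion is a case of the Jeffrey--Kirwan residue calculus \cite{BV}. Lagrange inversion was used for virtual invariants of Quot schemes in \cite{OP}.

We do not prove a functional equation, and we do not treat all projective 3-orbifolds; see Section 5.3.

The paper has the following plan. Section 2 introduces admissible orbifolds, their PT partition functions and the virtual classes we need. Section 3 proves the wall-crossing formula. Section 4 expands its terms over trees and sums them. Section 5 proves the three theorems.

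\section{Preliminaries}

We work over $\C$, and (co)homology has complex coefficients. An orbifold is a connected smooth separated Deligne-Mumford stack of finite type with trivial generic stabilizer. It is projective if its coarse space is projective.

\subsection{Geometry of admissible 3-orbifolds}
Let $\Xb$ be a projective 3-orbifold with an action of a torus $T$, which may be trivial. Let $\X\subset\Xb$ be an invariant open substack. Write $K$ for the canonical bundle and $\Y$ for the total space of $K|_{\X}$, with the induced action.

\begin{definition}\label{admissible}
We call $\X$ \emph{admissible} if some proper closed substack of $\Y$ contains all proper $T$-invariant curves in $\Y$. (Here ``proper'' means complete.)
\end{definition}

\begin{lemma}\label{examples}
The following 3-orbifolds are admissible:
\begin{itemize}
\item[(i)] Fano orbifolds, with any $T$;
\item[(ii)] quasi-projective toric orbifolds, with $T=(\C^*)^3$;
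\item[(iii)] total spaces of vector bundles over projective orbifold curves and surfaces, and bundles $\PP(L\oplus\OO)$ over projective orbifold surfaces, with $T=\C^*$ scaling the fibres.
\end{itemize}
\end{lemma}
\begin{proof}
In (ii) we obtain $\Xb$ by completing the fan to a projective simplicial fan, and in (iii) we take the projective completion. In each case the proper invariant curves of $\X$ lie in a proper closed substack. So it is enough to show that a proper invariant irreducible curve $C'\subset\Y$ lies in the zero section.

The curve $C'$ is finite over its image $C\subset\X$. In each case, either $K\cdot C<0$, or $C$ is fixed pointwise by a subtorus with nonzero weight on $K|_C$. If $K\cdot C<0$, the tautological section of $K$ vanishes on $C'$. Otherwise the finite fibres of $C'\to C$ are preserved by the subtorus, so they lie in the zero section.
\end{proof}

\subsection{The PT partition function}
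Fix a $T$-equivariant generating sheaf $\E$ on $\Xb$, for example a sum of tensor powers of the tangent bundle. Let $A$ be the pullback of a $T$-linearized very ample line bundle on the coarse space. Unless we say otherwise, a \emph{sheaf} on $\X$ or $\Y$ is coherent with proper support of dimension at most one. All Ext groups are taken on $\Xb$. For a sheaf $F$ write
\[
\chi(\E,F\otimes A^m)=\deg(F)\,m+\chi_{\E}(F).
\]
The slope of $F$ is $\chi_\E(F)/\deg(F)$. A nonzero $0$-dimensional sheaf has $\deg=0$ and $\chi_\E>0$.

Let $\Lambda$ be the lattice of numerical classes of sheaves on $\X$. A curve class $\beta$ is a coset of the sublattice spanned by $0$-dimensional sheaves. For $v\in\Lambda$, let $\PT(\X,v)$ be the moduli space of stable pairs $s:\OO\to F$ with $[F]=v$. Thus $F$ is pure and $s$ has $0$-dimensional cokernel. By \cite{Lin1} this space has a virtual class of dimension
\[
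\vd(v)=\chi(\OO,v)+\chi(v,\OO)-\chi(v,v).
\]

Let $\KK$ be the fraction field of $H^*_T(\mathrm{pt})$. On a $T$-scheme with proper fixed locus, integration with values in $\KK$ is defined by localization. It is compatible with products and with proper pushforward. A descendent is a class $\pi_*(\widetilde{\mathrm{ch}}_k(\FF)\cdot\gamma)$. Here $\FF$ is the universal sheaf, $\widetilde{\mathrm{ch}}$ is the orbifold Chern character, $\gamma$ is a homogeneous equivariant class on the inertia stack of $\Xb$, and $\pi$ is the projection to the moduli space.

\begin{definition}
For a product $\tau$ of descendents, a curve class $\beta$ and $\nu\in\Z$, put
\[
Z_{\beta,\nu}(\X;\tau)=\sum_{v\in\beta,\ \vd(v)=\nu}q^v\int_{[\PT(\X,v)]^\vir}\tau .
\]
\end{definition}

Write $\Lambda=\Lambda_0\oplus\Z v_1$ with $\Lambda_0=\ker\chi_\E$ and $\chi_\E(v_1)>0$, and put $t=q^{v_1}$. By boundedness (Lemmas \ref{bounds} and \ref{good}), $Z_{\beta,\nu}$ lies in the field $\KK(\Lambda_0)(\!(t)\!)$. We call it \emph{rational} if it lies in the subfield $\KK(\Lambda)$ of rational functions in the $q^v$, and \emph{algebraic} if it is algebraic over that subfield.

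\subsection{Virtual classes}
Let $\mathbf M$ be a derived Artin stack with a $T$-action, whose tangent complex $\TT$ is perfect in degrees $[-1,2]$. Assume that its truncation is $M=[R/G]$, where $G$ is reductive and $R$ is quasi-projective with a linearized action of $G\times T$. Put
\[
\mathcal H(M)=\mathrm{Spec}_M\,\mathrm{Sym}\,h^2(\TT).
\]
This is the truncation of the $(-2)$-shifted symplectic stack $T^*[-2]\mathbf M$ of \cite{Cal}. The next lemma collects the facts we need from \cite{OT,Park1,Park2}. The use of an affine bundle in its proof follows \cite{KLT}.

\begin{lemma}\label{virtual}
Let $M'\to M$ be an equivariant smooth quasi-projective morphism, and put $\TT'=\TT+T_{M'/M}$ in K-theory. Let $U\subset M'\times_M\mathcal H(M)$ be an invariant open substack which is a quasi-projective scheme with a linearized action. Then $U$ has an equivariant class $[U]^\vir$ of dimension $\rk\TT'$ with the following properties.
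\begin{itemize}
\item[(i)] If $M'=M$ and $h^2(\TT)$ vanishes on $U$, it is the Behrend-Fantechi class.
\item[(ii)] It is compatible with products, and with pullback along smooth maps $M''\to M'$.
\item[(iii)] Suppose that another group $\C^*$ acts on $M'$ over $M$ and preserves $U$. Then
\[
[U]^\vir=\sum_a\iota_{a*}\frac{[U_a]^\vir}{e(\TT'^{\,\mathrm{mov}})},
\]
where $\iota_a:U_a\to U$ are the fixed components. The class $[U_a]^\vir$ is defined in the same way from the derived stack $\mathrm{Map}(B\C^*,\mathbf M)$ and the fixed locus of $M'$.
\end{itemize}
\end{lemma}
\begin{proof}
By the equivariant Jouanolou trick \cite{Hoy}, there is an equivariant affine bundle $W\to M'$ such that $W$ is the quotient of an affine scheme by $G$. Coherent sheaves on $W$ have no higher equivariant cohomology. Hence $W\to M$ lifts, step by step along the Postnikov tower, to a smooth map $\mathbf W\to\mathbf M$. For the same reason, maps over $M$ between two such stacks lift. The scheme $U_W=U\times_{M'}W$ is open in the truncation of $T^*[-2]\mathbf W$.

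Suppose that the tangent complex of $\mathbf W$ is locally $[E_{-1}\to E_0\to E_1\to E_2]$. Then the middle term of the tangent complex of $T^*[-2]\mathbf W$ is the orthogonal bundle $E_1\oplus E_1^\vee$. We give it $(-1)^{\rk E_2}$ times the orientation for which $E_1$ is a positive isotropic subbundle. Adding an acyclic complex to $E_\bullet$ does not change the resulting orientation, so it is globally defined. It is multiplicative in direct sums.

The Oh-Thomas class of $U_W$ is pulled back from a unique class $[U]^\vir$. Park's functoriality theorem (\cite[Theorem 0.1]{Park1}, \cite[Theorem 5.2.2]{Park2}) says that the Oh-Thomas classes of two shifted cotangent stacks are related by virtual pullback along a quasi-smooth map of their bases. For smooth maps this gives the independence of $W$ and the second half of (ii). For the map to a point it gives (i). Products follow from the multiplicativity of the square root Euler class.

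For (iii), choose $W$ equivariant for $\C^*$ as well, and apply \cite[Theorem 7.1]{OT} to $U_W$. With our orientation, the square root Euler class of the virtual normal bundle is
\[
\frac{e(E_0^{\mathrm{mov}})\,e((E_2^{\mathrm{mov}})^\vee)}{e(E_{-1}^{\mathrm{mov}})\,(-1)^{\rk E_2^{\mathrm{mov}}}e(E_1^{\mathrm{mov}})}=e(\TT'^{\,\mathrm{mov}})\,e(T_{W/M'}^{\mathrm{mov}}).
\]
The fixed locus of $U_W$ over $U_a$ is an affine subbundle of $U_W|_{U_a}$ with normal bundle $T^{\mathrm{mov}}_{W/M'}$. So the last factor cancels, and the formula descends to $U$.
\end{proof}

\section{Higgs pairs and the wall-crossing formula}

In this section we express the PT invariants through finitely many moduli spaces and their twists by powers of $A$. We fix a curve class $\beta$ of degree $d>0$. All sheaves have degree at most $d$, and $\X$ is admissible.

\subsection{Semistable Higgs pairs}
A \emph{Higgs sheaf} is a sheaf on $\Y$. Equivalently, it is a sheaf $F$ on $\X$ with a map $\phi:F\to F\otimes K$. Its subsheaves and quotients are always taken on $\Y$. A \emph{Higgs pair} is a Higgs sheaf with a section $s$ such that $\phi(s)=0$, that is, with a map from the structure sheaf of the zero section. We write $\Q$ for the cokernel of $s$.

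\begin{definition}
A Higgs pair is \emph{$\mu$-semistable} if $\chi_\E(F')\leq\mu\deg F'$ for all subsheaves $F'\subset F$, and $\chi_\E(F'')\geq\mu\deg F''$ for all quotients $F''$ of $\Q$. A nonzero $F'$ or $F''$ for which equality holds is called \emph{critical}.
\end{definition}

Semistability implies that $F$ is pure. Critical objects exist only if $\mu\in\frac1{d!}\Z$, and we call these values \emph{walls}.

Let $\overline\Y=\PP(K\oplus\OO)$ over $\Xb$. We give it the generating sheaf $\E$ and a polarization which restricts to a power of $A$ on $\Y$. By \cite{Nir}, the semistable Higgs sheaves $G$ with slope in $[0,1)$ form a bounded family. So there is an integer $m_0>0$ such that, for all these $G$ and all $m\geq m_0$,
\begin{equation}\label{vanishing}
H^0(G\otimes A^{-m})=H^0(\E^\vee\otimes G\otimes A^{-m})=H^1(G\otimes K\otimes A^m)=0 .
\end{equation}
Fix a rational number $\mu_0>m_0$ which is not a wall. From now on $\mu\geq\mu_0$ is rational.

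\begin{lemma}\label{bounds}
A $\mu$-semistable Higgs pair satisfies
\begin{itemize}
\item[(i)] $H^1(\Q\otimes K)=0$ and $H^0(\E^\vee\otimes F\otimes A^{-\lfloor\mu\rfloor-m_0})=0$;
\item[(ii)] $\mu\deg\Q-dm_0\leq\chi_\E(F)\leq\mu d$.
\end{itemize}
If $\mu>\chi_\E(v)+dm_0$, the $\mu$-semistable Higgs pairs of class $v$ are exactly the stable pairs, with $\phi=0$.
\end{lemma}
\begin{proof}
The Harder-Narasimhan factors of $\Q$ have slope at least $\mu$, and those of $F$ have slope at most $\mu$. So (i) follows from \eqref{vanishing}.

Suppose that a Higgs sheaf has a section with $0$-dimensional cokernel. Its last Harder-Narasimhan factor has a nonzero section, so it has slope at least $-m_0$. Hence the sheaf has $\chi_\E\geq-dm_0$. Applying this to the image of $s$ gives the lower bound in (ii). The upper bound is the case $F'=F$ of the definition.

Let $\mu>\chi_\E(v)+dm_0$. For a semistable pair, (ii) shows that $\Q$ is $0$-dimensional. Then $\phi=0$, since $\phi$ factors through $\Q$ and $F$ is pure. Conversely, for a stable pair and $0\neq F'\subset F$, we apply the previous paragraph to $F/F'$. This gives $\chi_\E(F')\leq\chi_\E(v)+dm_0<\mu\deg F'$.
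\end{proof}

\begin{lemma}\label{good}
The stack of $\mu$-semistable Higgs pairs with given $\deg$ and $\chi_\E$ is of finite type. It has a quasi-projective good moduli space $B$, and $B^T$ is proper. The same holds for semistable Higgs sheaves.
\end{lemma}
\begin{proof}
We first work on $\overline\Y$. Semistable sheaves have a projective GIT quotient by \cite{Nir}. For pairs, put $\delta=\mu\deg F-\chi_\E(F)$, which is nonnegative. If $\delta>0$, our condition is $\delta$-semistability for maps from the fixed sheaf $\OO_{\Xb}$, and a projective GIT quotient is constructed in \cite{Lin1}. If $\delta=0$, then $F$ is semistable and $s$ is arbitrary. The stack is then a cone over the stack of semistable sheaves, on whose fibres the scalars act with weight one. So it has the same good moduli space.

S-equivalent objects have the same support. Hence the objects supported in $\Y$ define an open subset $B$ of the projective quotient $\overline B$. Let $\mathcal Z\subset\Y$ be as in Definition \ref{admissible}. The objects supported in $\mathcal Z$ define a closed subset of $\overline B$ which is contained in $B$. A fixed point of $B$ has invariant support, so $B^T$ is the fixed locus of this closed subset.
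\end{proof}

If $\mu$ is not a wall, the semistable pairs of class $v$ form a quasi-projective scheme $M^\mu(v)$. By Lemmas \ref{bounds}(ii) and \ref{good}, the space $M^{\mu_0}(v)$ is nonempty for only finitely many $v$.

\subsection{Deformations of Higgs pairs}
Let $M$ be the stack of pairs $(F,s)$ on $\X$ such that $F$ is pure and $H^1(\Q\otimes K)=0$. Both conditions are open. Let $I=[\OO_{\Xb}\to F]$, placed in degrees $0$ and $1$. For a line bundle $L$ we have $\Hom(\Q,\ker s\otimes L)=0$, and hence $\Ext^{<0}(I,I\otimes L)=0$. By Serre duality, $\RHom(I,I)_0[1]$ therefore lies in degrees $[-1,2]$.

\begin{lemma}\label{deformation}
The map $(F,s)\mapsto I$ from $M$ to the stack of perfect complexes with trivialized determinant is \'etale. For the induced derived structure, $\mathcal H(M)$ is the stack of Higgs pairs whose underlying pair lies in $M$.
\end{lemma}
\begin{proof}
Let $C$ be the support of $F$. It has codimension two, so the Ext groups with supports $\Ext^i_C(\ker s,\OO)$ vanish for $i\leq1$. For $i\leq 1$ we also have
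\[
\Ext^i_C(\Q[-1],\OO)=H^{2-i}(\Q\otimes K)^\vee=0 .
\]
Therefore $\Ext^{\leq1}_C(I,\OO)=0$. By d\'evissage the same holds for any deformation $\mathcal I$ of $I$ over an Artin ring. So every map $\mathcal I\to\OO$ defined away from $C$ extends uniquely.

Away from $C$ we have $\mathcal I=\det\mathcal I$. Hence trivializations of $\det\mathcal I$ which lift the given one correspond bijectively to maps $\mathcal I\to\OO$ which lift $I\to\OO$. The cone of such a map has derived central fibre $F$, so it is a flat deformation of the sheaf $F$. The two deformation groupoids are thus equivalent, which proves the first claim.

The derived stack of complexes with trivialized determinant \cite{STV} has tangent complex $\RHom(I,I)_0[1]$. By Serre duality, the fibre of $\mathcal H(M)$ is $\Hom(I,I\otimes K)_0$. Since $\Ext^{\leq1}(F,K)=0$, the triangle $F[-1]\to I\to\OO$ gives an exact sequence
\[
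0\to\Hom(\Q,F\otimes K)\to\Hom(I,I\otimes K)\to H^0(K).
\]
The last map is the trace, as one sees at the generic point. The same sequence holds over any base, which proves the second claim.
\end{proof}

Similarly, for the derived stack of sheaves on $\X$, the stack $\mathcal H$ parametrizes Higgs sheaves. Open substacks of finite type of both stacks are quotient stacks, by the usual Quot scheme construction. So Lemma \ref{virtual} applies, and in particular each $M^\mu(v)$ has a virtual class. For large $\mu$ it is $[\PT(\X,v)]^\vir$, by Lemmas \ref{bounds} and \ref{virtual}(i).

\subsection{Flags and the recurrence at a simple wall}
Fix a wall $\mu>\mu_0$ and put
\[
V(F)=H^1(\E^\vee\otimes F\otimes A^{-\lfloor\mu\rfloor-m_0}).
\]
By Lemma \ref{bounds}(i), $V$ is exact on $\mu$-semistable pairs and on semistable Higgs sheaves of slope $\mu$, and it is locally free in families. Its rank $N_v$ in class $v$ is positive for $F\neq0$. We use $H^1$ rather than $H^0$ because $V$ is then unchanged when $(\mu,F)$ is replaced by $(\mu+1,F\otimes A)$.

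A critical object is a semistable Higgs sheaf of slope $\mu$, and the complementary pair is $\mu$-semistable. A complete flag $V_\bullet$ in $V(F)$ induces a flag in $V(G)$ for each critical subsheaf or quotient $G$. Let $J(G)$ be the set of indices at which the induced flag jumps.

Let $\Delta_N=\{1>\theta_1>\dots>\theta_N>0\}$. For a nonempty set $J$ of indices, write $\theta_J$ for the corresponding subsequence and $\bar\theta_J$ for its average. Write $\bar\theta$ for the average of all entries. We call $\theta$ \emph{generic} if the numbers $\bar\theta_J$ are pairwise distinct.

\begin{definition}
Let $\theta\in\Delta_N$ be generic and let $c\in[0,1]$. A $\mu$-semistable Higgs pair with a flag is \emph{$(\theta,c)$-semistable} if
\[
\bar\theta_{J(F')}\leq c\leq\bar\theta_{J(F'')}
\]
for all critical subsheaves $F'$ and critical quotients $F''$. If $c$ is not one of the $\bar\theta_J$, we write $M_v(\theta,c)$ for the moduli stack in class $v$.

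A semistable Higgs sheaf of slope $\mu$ with a flag is \emph{$\theta$-stable} if $\bar\theta_{J(F')}<\bar\theta$ for all critical subsheaves $F'\neq F$. We write $S_w(\theta)$ for the stack of these in class $w$, together with a trivialization of the line $V_1$.
\end{definition}

These conditions depend only on the position of $(\theta,c)$ in a finite rational hyperplane arrangement. So we may take the weights rational whenever we wish.

\begin{lemma}\label{GIT}
The stacks $M_v(\theta,c)$ and $S_w(\theta)$ are schemes, projective over the spaces $B$ of Lemma \ref{good}.
\end{lemma}
\begin{proof}
The $\mathbb Q$-line bundle $\bigotimes_i(V_i/V_{i-1})^{c-\theta_i}$ is relatively ample on the flag bundle. For sheaves we take $c=\bar\theta$. Locally on $B$, the semistable stack is the quotient of an affine scheme by a reductive group. So the relative GIT quotient of the flag bundle is projective over $B$.

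The Hilbert-Mumford criterion tests the filtrations whose graded pieces are semistable Higgs sheaves of slope $\mu$ and, in the case of pairs, one $\mu$-semistable pair. The weight of such a filtration is a positive combination of the numbers $\sum_{i\in J(F')}(c-\theta_i)$ and $\sum_{i\in J(F'')}(\theta_i-c)$. Hence GIT semistability is the condition above, and by genericity it coincides with stability. The stabilizers are therefore finite. They are also open subsets of affine spaces of endomorphisms, so they are trivial.
\end{proof}

These schemes have virtual classes by Lemma \ref{virtual}. For either of them we put
\[
\langle U\rangle=e(T_{\mathrm{fl}})\cap[U]^\vir,
\]
where $T_{\mathrm{fl}}$ is the relative tangent bundle of the flag bundle.

For $c=0$ no critical subsheaf is allowed, and for $c=1$ no critical quotient is allowed. So $M_v(\theta,0)$ and $M_v(\theta,1)$ are the flag bundles over $M^{\mu-\epsilon}(v)$ and $M^{\mu+\epsilon}(v)$. By Lemma \ref{virtual}(ii), their classes push forward as
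\begin{equation}\label{ends}
\langle M_v(\theta,0)\rangle\mapsto N_v!\,[M^{\mu-\epsilon}(v)]^\vir,\qquad
\langle M_v(\theta,1)\rangle\mapsto N_v!\,[M^{\mu+\epsilon}(v)]^\vir .
\end{equation}

For a K-theory class $G$, put $e_z(G)=\sum_{r\geq0}c_r(G)z^{\rk G-r}$. We write $\FF z$ for the twist of $\FF$ by a character with first Chern class $z$, and $\Res_z$ for the coefficient of $z^{-1}$. The symbol $\RHom$ is always relative to the parameter space.

\begin{proposition}\label{recurrence}
Let $S$ be a $T$-scheme with proper fixed locus, and let $\sigma$ be an equivariant Borel-Moore class on $S$. Let $\alpha$ be an equivariant cohomology class on the product of $S$ with the stack of sheaves on $\X$. For generic $\theta$ and $c=\bar\theta_J$ we have
\begin{multline*}
\int_{\langle M_v(\theta,c+\epsilon)\rangle\times\sigma}\alpha-\int_{\langle M_v(\theta,c-\epsilon)\rangle\times\sigma}\alpha
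=\sum_w\int_{\langle M_{v-w}(\theta_{J^c},c)\rangle\times\langle S_w(\theta_J)\rangle\times\sigma}\\
\Res_z\ \alpha(\FF_0\oplus\FF_1z)\;e_z\big(\RHom(\II_0,\FF_1[-1])\big)\,e_{-z}\big(\RHom(\FF_1[-1],\II_0)\big).
\end{multline*}
Here $w$ runs over the classes of slope $\mu$ with $N_w=|J|$, the complex $\II_0=[\OO\to\FF_0]$ is the universal pair, and $\FF_1$ is the universal sheaf on $S_w(\theta_J)$.
\end{proposition}
\begin{proof}
Let $j=\min J$ and $L=V_j/V_{j-1}$. Over the flag bundle, consider the $\PP^1$-bundle of lines $[a:b]$ in $\OO\oplus L$. Let $U$ be the open substack on which the following hold:
\begin{itemize}
\item the flagged pair is $(\theta,c)$-semistable;
\item $a\neq0$ if there is a critical subsheaf with index set $J$;
\item $b\neq0$ if there is a critical quotient with index set $J$.
\end{itemize}
Add a small positive multiple of $\OO(2)\otimes L$ to the linearization of Lemma \ref{GIT}. By genericity, the only Hilbert-Mumford weights which vanished before come from critical objects with index set $J$. These weights become positive if the relevant coordinate is nonzero, and negative otherwise. So $U$ is both the semistable and the stable locus. As in Lemma \ref{GIT}, it is a scheme projective over $B$.

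Let $\C^*$ scale $b$, so that $b$ is a section of $Lz^{-1}$ where $a=1$. The divisors $b=0$ and $a=0$ are fixed. They are $M_v(\theta,c+\epsilon)$ and $M_v(\theta,c-\epsilon)$, and their normal bundles have Euler classes $c_1(L)-z$ and $z-c_1(L)$.

At a fixed point with $ab\neq0$, the flagged pair is graded and $L$ has weight one. A summand of nonzero weight is both a critical subsheaf and a critical quotient. So its weights have average $c$, and its index set is $J$. Hence there is exactly one such summand, and $b/a$ trivializes the first line of its flag. A direct sum of this kind is semistable if and only if both summands are. The remaining fixed locus is therefore
\[
\coprod_w M_{v-w}(\theta_{J^c},c)\times S_w(\theta_J),
\]
with universal complex $\II_0\oplus\FF_1z[-1]$.

The derived stack of graded objects parametrizes $(I_0,F_1)$ with a trivialization of $\det I_0\otimes\det F_1^{-1}$. Tensoring $I_0$ by $\det F_1^{-1}$ identifies it with the product of the two derived stacks. This identification is the identity on truncations, where $\det F_1$ is canonically trivial. So the virtual class of the fixed locus is the product of the virtual classes.

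Apply Lemma \ref{virtual}(iii), multiply by $\alpha\,e(T_{\mathrm{fl}})$, and push forward along the proper map to $B\times S$. Since $\C^*$ acts trivially on $B$, the result is polynomial in $z$, and its residue is zero. The two divisors contribute minus the left side of the formula. On the remaining locus the moving part of $T_{\mathrm{fl}}$ cancels, and its fixed part is the sum of the two flag tangent bundles. The rest of the inverse normal Euler class is the Euler class of the moving part of $\RHom(\II,\II)$. This gives the right side.
\end{proof}

\subsection{The wall-crossing formula}
Let $\Omega$ be the set of pairs $\omega=(w,\theta)$, where $w$ is the class of a semistable Higgs sheaf of finite slope $\mu(w)>\mu_0$ and $\theta\in\Delta_{N_w}$ is generic. Here $V$ is taken at the wall $\mu(w)$. Give $\Omega$ the Lebesgue measure, and write $S_\omega=S_w(\theta)$. We order $\Omega$ lexicographically by $(\mu(w),\bar\theta)$. Ties have measure zero.

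Given $v_0$ and $\omega_1,\dots,\omega_k$, put $E_0=\II_0$ and $E_i=\FF_i[-1]$ on $M^{\mu_0}(v_0)\times\prod_iS_{\omega_i}$. Set $z_0=0$ and define
\[
\Psi=\tau\Big(\bigoplus_{i=0}^k\FF_iz_i\Big)\prod_{0\leq i\neq j\leq k}e_{z_j-z_i}\big(\RHom(E_i,E_j)\big).
\]
For a total order $\prec$ on $\{0,\dots,k\}$ with minimum $0$, let $\Res_\prec$ be the coefficient of $(z_1\cdots z_k)^{-1}$ in the expansion at infinity in which $|z_i|\ll|z_j|$ for $i\prec j$.

\begin{theorem}\label{formula}
For $v\in\beta$ we have
\[
\int_{[\PT(\X,v)]^\vir}\tau=\sum_{k=0}^d\ \sum_{v_0}\ \int_{\substack{\omega_1<\dots<\omega_k\\ v_0+w_1+\dots+w_k=v}}d\omega_1\cdots d\omega_k\int_{[M^{\mu_0}(v_0)]^\vir\times\prod\langle S_{\omega_i}\rangle}\Res_<\Psi .
\]
\end{theorem}
\begin{proof}
Fix a wall $\mu$ and a generic $\theta\in\Delta_{N_v}$. Lower $c$ from $1$ to $0$, using Proposition \ref{recurrence} at each $\bar\theta_J$. The residue in that proposition depends on the smaller pair only through $\FF_0$. So it is again a class of the allowed kind, with $S$ replaced by $S_w(\theta_J)\times S$. We may therefore continue to lower $c$ for the smaller pair.

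We obtain a sum over sequences of disjoint sets $J_1,\dots,J_k$ with $\bar\theta_{J_1}<\dots<\bar\theta_{J_k}$, in which the remaining pair has $c=0$. The sheaf with index $k$ is split off first. So $z_k$ is expanded at infinity before $z_{k-1}$, and so on. Since $e_z$ is multiplicative and $e_z(Gz')=e_{z+z'}(G)$, the integrand is $\Res_<\Psi$.

Now integrate this identity over $\theta\in\Delta_{N_v}$. Let $J_0$ be the complement of $J_1\cup\dots\cup J_k$, and fix the sizes of all these sets. The map
\[
(\theta,J_0,\dots,J_k)\mapsto(\theta_{J_0},\dots,\theta_{J_k})
\]
is a measure-preserving bijection onto $\prod_i\Delta_{|J_i|}$, up to sets of measure zero. The simplex $\Delta_N$ has volume $1/N!$. So the integrals over $\theta$ on the left and over $\theta_{J_0}$ on the right cancel the factorials in \eqref{ends}.

This gives the stated formula for passing from $\mu+\epsilon$ to $\mu-\epsilon$, with all $w_i$ of slope $\mu$, and for every $\alpha$ as in Proposition \ref{recurrence}. By Lemma \ref{bounds}, only finitely many walls separate $\mu_0$ from the chamber of stable pairs. Crossing them in decreasing order proves the theorem.
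\end{proof}

\section{The tree expansion}

We now sum the formula of Theorem \ref{formula} over $v$. We first reduce to a series built from rational functions, and then evaluate this series by trees.

\subsection{Weights in the wall-crossing formula}
Let $a_1,\dots,a_k\in\Lambda$ satisfy $\chi_\E(a_i)>0$, and let $c_{ij}$ be integers for $0\leq i\neq j\leq k$. Let $p$ be a polynomial over $\KK$, and let $g$ be a Laurent monomial in the differences $z_j-z_i$. For $n\in\N^k$ put $n_0=0$, and write $i\prec_nj$ if $(n_i,i)<(n_j,j)$ lexicographically. Define
\begin{equation}\label{basic}
G=\sum_{n\in\N^k}p(n)\,q^{\sum n_ia_i}\,\Res_{\prec_n}\Big(g\prod_{i\neq j}(z_j-z_i)^{c_{ij}(n_j-n_i)}\Big).
\end{equation}

\begin{lemma}\label{weights}
The series $Z_{\beta,\nu}(\X;\tau)$ is a finite $\KK[\Lambda]$-linear combination of series of the form \eqref{basic}. If $\X$ is Gorenstein away from finitely many points, then $c_{ij}=c_{ji}$ in all of them, and $Z_{\beta,\nu}(\X;\tau)=0$ for all but finitely many $\nu$.
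\end{lemma}
\begin{proof}
Let $\Omega_0\subset\Omega$ be the part with $\mu_0<\mu(w)<\mu_0+1$. Every element of $\Omega$ is the twist by $A^n$ of a unique $\omega\in\Omega_0$, for a unique $n\geq0$. Twisting is an automorphism of the derived stack of sheaves, and it preserves $V$. So it preserves $S_\omega$ and $\langle S_\omega\rangle$, and it replaces the universal sheaf $\FF$ by $\FF\otimes A^n$.

Label the elements of each term of Theorem \ref{formula} so that their images in $\Omega_0$ increase. Their order in $\Omega$ is then $\prec_n$. There are finitely many $v_0$, finitely many classes in $\Omega_0$, and finitely many chambers for each $\theta$. So the integration over $\Omega_0$ only produces finitely many real coefficients. We may thus fix $v_0$ and $\omega_1<\dots<\omega_k$ in $\Omega_0$, and sum over $n\in\N^k$. The total class is
\[
v=v_0+\sum_iw_i+\sum_in_ia_i,\qquad a_i=w_i\otimes A-w_i .
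\]
Here $a_i$ is the class of a $0$-dimensional sheaf, with $\chi_\E(a_i)=\deg w_i>0$. In particular the curve class does not depend on $n$.

For $i\neq j$, at least one of $E_i$ and $E_j$ is supported on a curve. Hence
\[
\chi_{ij}(n):=\chi(E_i\otimes A^{n_i},E_j\otimes A^{n_j})=\chi(E_i,E_j)+c_{ij}(n_j-n_i)
\]
for some integers $c_{ij}$. Each Chern class of $\RHom(E_i\otimes A^{n_i},E_j\otimes A^{n_j})$ is a polynomial in $n_j-n_i$. To see this, push forward to the projective space defined by $A$ and apply Grothendieck-Riemann-Roch. The factor $\tau$ is a polynomial in $n$ and $z$.

Let $\Psi_r$ be the part of $\Psi$ of equivariant cohomological degree $r$, where the $z_i$ are not counted. By the last paragraph, its integral is a finite sum of terms
\[
p(n)\,g\prod_{i\neq j}(z_j-z_i)^{c_{ij}(n_j-n_i)}.
\]
If $\tau$ has cohomological degree $D$, then $\Psi_r$ is homogeneous in $z$ of degree $(D-r)/2+\sum_{i\neq j}\chi_{ij}(n)$. Its residue vanishes unless this degree is $-k$. On the other hand,
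\begin{equation}\label{dimension}
\vd(v)=\vd(v_0)-\sum_{i\geq1}\chi(w_i,w_i)-\sum_{i\neq j}\chi_{ij}(n).
\end{equation}
So imposing $\vd(v)=\nu$ has the same effect as replacing $\Psi$ by $\Psi_r$, where
\[
r=D+2\Big(k+\vd(v_0)-\sum_i\chi(w_i,w_i)-\nu\Big).
\]
This number does not depend on $n$, and the first claim follows.

For $j\geq1$, Serre duality gives
\begin{equation}\label{symmetric}
c_{ij}=-\chi(E_i,a_j),\qquad c_{ji}=\chi(a_j,E_i)=-\chi(E_i,a_j\otimes K).
\end{equation}
The class $a_j$ is represented by the restriction of a sheaf of class $w_j$ to a general divisor in $|A|$. If there are only finitely many non-Gorenstein points, this divisor avoids them, and so $a_j\otimes K=a_j$. Then $c_{ij}=c_{ji}$, and \eqref{dimension} does not depend on $n$.
\end{proof}

\subsection{Iterated residues and rooted trees}
Introduce indeterminates $u_{ij}=-u_{ji}$ for $0\leq i<j\leq k$, and let $\LL$ be an algebraic closure of $\KK(u)$. Put
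\[
\ell_{ij}=z_j-z_i+u_{ij},\qquad \mathcal R=\LL[z_1,\dots,z_k][\ell_{ij}^{-1}].
\]
The functionals $\Res_\prec$ are defined on $\mathcal R$.

Let $\Gamma$ be a tree on the vertices $0,\dots,k$, rooted at $0$, and let $j'$ be the parent of $j$. The functions $y_j=\ell_{j'j}$ are affine coordinates with Jacobian $1$. The forms $\ell_{ij}$ which do not belong to edges of $\Gamma$ are nonzero at $y=0$. So $\mathcal R$ embeds in $\LL[\![y]\!][y_1^{-1},\dots,y_k^{-1}]$. Let $\Res_\Gamma$ be the coefficient of $(y_1\cdots y_k)^{-1}$ in this ring. We call $\Gamma$ \emph{$\prec$-increasing} if $j'\prec j$ for all $j\geq1$.

\begin{lemma}\label{trees}
On $\mathcal R$ we have $\Res_\prec=\sum_\Gamma\Res_\Gamma$, where $\Gamma$ runs over the $\prec$-increasing trees.
\end{lemma}
\begin{proof}
The sum of the $\ell_{ij}$ around a cycle is a nonzero constant. So we can lower the order of any denominator which contains a cycle. Every forest extends to a tree. Hence $\mathcal R$ is spanned by the Laurent monomials in the coordinates $y$ of the various trees $\Gamma_0$.

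Both sides of the lemma vanish on partial derivatives. So it remains to evaluate them on $f=\prod_j\ell_{j'j}^{-1}$, where the parents are taken in $\Gamma_0$.

We have $\Res_{\Gamma_0}f=1$. If $\Gamma\neq\Gamma_0$, then $f$ has no pole along some edge of $\Gamma$, so $\Res_\Gamma f=0$.

Let $j\neq0$ be a leaf of $\Gamma_0$. The variable $z_j$ occurs only in the factor $\ell_{j'j}^{-1}$. The coefficient of $z_j^{-1}$ in this factor is $1$ if $j'\prec j$, and $0$ otherwise. By induction on the number of vertices, $\Res_\prec f$ is $1$ if $\Gamma_0$ is increasing, and $0$ otherwise.
\end{proof}

\subsection{Summation by Lagrange inversion}
The algebraic power series over $\LL$ form the henselization of the polynomial ring at the origin. They are closed under partial derivatives, under substitution of algebraic series without constant term, and under the implicit function theorem. In particular, we may extract the coefficient of a given power of any variable.

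\begin{lemma}\label{Lagrange}
Let $h,\varphi_1,\dots,\varphi_k\in\LL[\![y]\!]$ be algebraic, with $\varphi_j(0)\neq0$. For $\kappa\in\Z^k$ and $b\in\N^k$, the following series in $x_1,\dots,x_k$ is algebraic:
\[
\sum_{m\in\N^k}x^m\,[y^b]\ h\prod_j(y_j^{\kappa_j}\varphi_j)^{m_j}.
\]
\end{lemma}
\begin{proof}
Let $J=\{j:\kappa_j<0\}$. For $j\in J$ choose a power series $\psi_j$ with $\psi_j^{|\kappa_j|}=\varphi_j$, and put
\[
H=h\prod_{j\in J}\psi_j^{-b_j}\prod_{j\notin J}(1-x_jy_j^{\kappa_j}\varphi_j)^{-1}.
\]
Regard $x_j$ and $y_j$ for $j\notin J$ as parameters. Good's formula \cite{Good} states that
\[
\sum_{r\in\N^J}\xi^r\,[y_J^r]\ H\prod_{j\in J}\psi_j^{r_j}=\frac{H}{\det(\delta_{ij}-\xi_i\,\partial\psi_i/\partial y_j)_{i,j\in J}},
\]
where the right side is evaluated at the power series solution of $y_j=\xi_j\psi_j(y)$, $j\in J$. So this series is algebraic.

Take its coefficient of $\prod_{j\notin J}y_j^{b_j}$. Then keep only the terms with $r_j\in b_j+|\kappa_j|\N$ for all $j\in J$. This is done by averaging over roots of unity and subtracting finitely many coefficients in each $\xi_j$, so it preserves algebraicity. Finally divide by $\prod_{j\in J}\xi_j^{b_j}$ and set $x_j=\xi_j^{|\kappa_j|}$. The result is the series of the lemma.
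\end{proof}

\begin{proposition}\label{summation}
The series \eqref{basic} is algebraic. If $c_{ij}=c_{ji}$ for all $i\neq j$, it is rational, and its denominator is a product of factors $1\pm q^{\sum_{i\in D}a_i}$ with $\emptyset\neq D\subset\{1,\dots,k\}$.
\end{proposition}
\begin{proof}
Replace every $z_j-z_i$ in \eqref{basic} by $\ell_{ij}$, and call the result $G(u)$. The expansion of $\ell_{ij}^{-1}$ at infinity has coefficients polynomial in $u$. So $G(u)\in\KK(\Lambda_0)[u][\![t]\!]$ and $G(0)=G$.

Apply Lemma \ref{trees} and exchange the sums over $n$ and $\Gamma$. For a fixed tree, put $m_j=n_j-n_{j'}$. The tree is $\prec_n$-increasing exactly when
\begin{equation}\label{orthant}
m_j\geq0\ \text{ if }j'<j,\qquad m_j\geq1\ \text{ if }j'>j .
\end{equation}
These inequalities imply $n\in\N^k$. So $m$ runs over a translate of $\N^k$.

Let $D_j$ consist of $j$ and all its descendants. Then
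\[
q^{\sum n_ia_i}\prod_{i\neq j}\ell_{ij}^{c_{ij}(n_j-n_i)}=\prod_{j=1}^k(x_j\Phi_j)^{m_j},
\]
where
\[
x_j=q^{\sum_{i\in D_j}a_i},\qquad\Phi_j=\prod_{i\notin D_j,\ l\in D_j}(-1)^{c_{li}}\ell_{il}^{\,c_{il}-c_{li}} .
\]
The only edge of $\Gamma$ joining $D_j$ to its complement is $(j',j)$. Hence $\Phi_j=y_j^{\kappa_j}\varphi_j$, where $\kappa_j\in\Z$ and $\varphi_j$ is a rational function which is regular and nonzero at $y=0$. The function $g$ is a Laurent monomial in $y$ times such a function. This remains true after we absorb the translation in \eqref{orthant} into $g$.

So the contribution of $\Gamma$ is, up to a monomial, obtained from a series as in Lemma \ref{Lagrange} by applying a polynomial in the operators $x_j\partial/\partial x_j$. Each $x_j$ has positive degree in $t$. Therefore $G(u)$ is algebraic over $\LL(\Lambda)$, and hence over $\KK(\Lambda)(u)$.

Choose a nonzero polynomial relation for $G(u)$ with coefficients in $\KK(\Lambda_0)[u,t]$. Divide it by the largest possible power of one variable $u_{ij}$, and set this variable to zero. The relation stays nonzero. Doing this for each $u_{ij}$ in turn gives a nonzero relation for $G$.

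If $c_{ij}=c_{ji}$ for all $i\neq j$, then $\Phi_j=\pm1$. The contribution of $\Gamma$ is then $\Res_\Gamma(g)\sum_mp\prod_j(\pm x_j)^{m_j}$. So $G(u)$ becomes a Laurent polynomial in $q$ after multiplication by a product of factors $1\pm x_j$. This remains true at $u=0$.
\end{proof}

\section{Algebraicity and rationality of PT partition functions}

\subsection{A proof of algebraicity}
The following two theorems are immediate from Lemma \ref{weights} and Proposition \ref{summation}. Together with Lemma \ref{examples}, they give Theorems \ref{main1} and \ref{main2}.

\begin{theorem}\label{algebraicity}
If $\X$ is admissible, then $Z_{\beta,\nu}(\X;\tau)$ is algebraic for all $\beta$, $\nu$ and $\tau$.
\end{theorem}

\begin{theorem}\label{rationality}
Let $\X$ be admissible and Gorenstein away from finitely many points. Then $\sum_\nu Z_{\beta,\nu}(\X;\tau)$ is a finite sum of rational functions. Their denominators are products of factors $1\pm q^a$, where $a=[F\otimes A]-[F]$ for a one-dimensional sheaf $F$ of degree at most $\deg\beta$.
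\end{theorem}

\begin{corollary}
Let $\X$ be a projective 3-orbifold which is Fano, toric, or of the form $\PP(L\oplus\OO)$ over an orbifold surface. Then its non-equivariant descendent PT partition functions are algebraic. They are rational if $\X$ is Gorenstein away from finitely many points.
\end{corollary}
\begin{proof}
The inertia stack is smooth and projective, so every descendent has an equivariant lift. If $\tau$ has degree $2\nu$, its equivariant integral over a virtual class of dimension $\nu$ is the ordinary integral. The other ordinary integrals vanish.
\end{proof}

For varieties of the form $\PP(L\oplus\OO)$ over a surface of general type, this includes curve classes which are not superpositive in the sense of \cite{AJ}.

\subsection{An irrational PT partition function}
The computation in this subsection does not use Sections 3 and 4. Let $\X=\PP(1,3,5)\times\PP^1$, with $T$ trivial. Near the $\mu_5$-point $p$, a sheaf on the surface is a $\Z_5$-graded $\C[x,y]$-module, where $x$ has degree $1$ and $y$ has degree $3$. Let $\rho_i$ be the simple module of degree $i$. Let $\beta$ be the curve class which contains the classes
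\[
v(k)=\sum_{i=0}^3[\rho_i\boxtimes\OO_{\PP^1}(k_i)],\qquad k\in\Z^4 .
\]
We write $q^{v(k)}$ as $q_0^{k_0}q_1^{k_1}q_2^{k_2}q_3^{k_3}$, omitting the fixed monomial $q^{v(0)}$.

\begin{theorem}\label{irrationality}
The series $Z=Z_{\beta,0}(\X;1)$ lies in $\mathbb Q[q_0,q_1][\![q_2,q_3]\!]$, and
\[
Z(0,1,q_2,q_3)=\frac{2q_2}{\sqrt{1+8q_2^2q_3}}.
\]
In particular $Z$ is not rational.
\end{theorem}
\begin{proof}
\emph{The moduli spaces.} A sheaf of class $\beta$ is supported on fibres of $\X\to\PP(1,3,5)$. On the surface, the numerical invariant $\frac1{15}\sum_{i=0}^{14}\chi(\OO(i),-)$ takes the values $\frac15$, $\frac13$ and $1$ on the simple sheaves at $p$, at the $\mu_3$-point and at the other points. Its value for $\beta$ is $\frac45$. So a pure sheaf of class $\beta$ is supported over $p$. Its graded pieces are line bundles $L_i=\OO(k_i)$ for $0\leq i\leq3$, and $L_4=0$.

A stable pair thus consists of a section $s$ of $L_0$ and maps $x_{01},x_{12},x_{23},y_{03},y_{20},y_{31}$, where the subscripts give the source and the target. They satisfy
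\[
y_{20}x_{12}=0,\qquad x_{12}y_{31}=0,\qquad y_{31}x_{23}=x_{01}y_{20}.
\]
The only map into $L_2$ is $x_{12}$, so it is nonzero. Hence $y_{20}=y_{31}=0$, also in families. Stability now says that $s$, $x_{01}$, $x_{12}$ and $(x_{23},y_{03})$ are nonzero. In particular $0\leq k_0\leq k_1\leq k_2$ and $k_3\geq0$, which gives the first claim.

Write the universal bundles as $\OO(k_i)\boxtimes\xi_i$, and put $[i,j]=(k_j-k_i+1)\,\xi_j/\xi_i$. The Koszul resolution and Serre duality give
\begin{align*}
T^\vir={}&(k_0+1)\xi_0+(1-k_1)\xi_1^{-1}-4+[0,1]+[1,2]+[2,3]\\
&+[0,3]+[2,0]+[3,1]-[1,0]-[2,1]-[3,2].
\end{align*}
So $\vd=1-k_0-k_2+2k_3$. The classes with $k_0=0$ and $\vd=0$ are $k=(0,j,2n+1,n)$, where $n\geq0$ and $0\leq j\leq2n+1$. For these we have $x_{23}=0$, and the moduli space is
\[
P=\PP^j\times\PP^{2n+1-j}\times\PP^n .
\]
Let $h_1,h_2,h_3$ be the hyperplane classes. Then $\xi_0,\dots,\xi_3$ have first Chern classes $0$, $h_1$, $h_1+h_2$ and $h_3$.

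\emph{The invariants.} The invariant $I(n,j)$ is the Euler number of the obstruction bundle, whose class is
\[
T_P-T^\vir=n\frac{\xi_3}{\xi_2}+\frac{\xi_1}{\xi_2}\Big(2n\,\xi_1^{-1}+j-2n\Big)+\frac{\xi_1}{\xi_3}\Big((n+2)\frac{\xi_2}{\xi_1}+n-j-1\Big).
\]
The two brackets have ranks $j$ and $2n+1-j$, and they are pulled back from projective spaces of these dimensions. So none of the three summands has Chern classes above its rank. Hence the Euler class is the product
\[
(h_3-h_1-h_2)^n\cdot(-1)^j\sum_{i\leq j}\binom{2n}{i}h_1^ih_2^{j-i}\cdot\sum_{i\leq2n+1-j}\binom{n+2}{i}h_2^i(h_1-h_3)^{2n+1-j-i}.
\]
We need its coefficient of $h_1^jh_2^{2n+1-j}h_3^n$. Expand negative powers of $h_1-h_3$ in $h_1/h_3$. We may drop the upper limit of the second sum, because the new terms have too high a degree in $h_2$. We may then drop the upper limit of the first sum, because the new terms have too high a degree in $h_1$. Setting $(h_1,h_2,h_3)=(a,1,-b)$ gives
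\[
I(n,j)=(-1)^j\,[a^jb^n]\ (1+a)^{2n}(1+a+b)^{2n+2}(a+b)^{n-j-1}.
\]
This expression vanishes for $j>2n$ by degree. For example, $I(0,0)=2$, and $I(1,j)=4,-20,8$ for $j=0,1,2$.

\emph{The sum over $j$.} Put $\zeta=a+b$. This translation does not change residues at infinity, so
\[
I(n,j)=\Res_\zeta\ (-\zeta)^{-j}\,[a^j]\ \frac{(1+a)^{2n}(1+\zeta)^{2n+2}\zeta^{n-1}}{(\zeta-a)^{n+1}} .
\]
Summing over $j\geq0$ substitutes $a=-1/\zeta$. With $\eta=1/\zeta$ and $\lambda=\eta^2$ we obtain
\[
\sum_jI(n,j)=[\eta^{2n+1}]\frac{(1-\eta^2)^{2n}(1+\eta)^2}{(1+\eta^2)^{n+1}}=2\,[\lambda^n]\frac{(1-\lambda)^{2n}}{(1+\lambda)^{n+1}} .
\]
The change of variable $\lambda=r/(1+r)$ turns the last coefficient into
\[
[r^n](1+2r)^{-n-1}=(-2)^n\binom{2n}{n}.
\]
Multiplying by $q_2^{2n+1}q_3^n$ and summing over $n$ gives the formula of the theorem.

Finally, a linear relation for $Z$ with polynomial coefficients could be specialized to $q_0=0$ and $q_1=1$, as in the proof of Proposition \ref{summation}. This is impossible, since $1+8q_2^2q_3$ is not a square.
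\end{proof}

\subsection{Remarks on the remaining cases and the GW/PT correspondence}
Admissibility is used only in Lemma \ref{good}, to make the fixed loci proper. It fails, for example, for a projective CY 3-orbifold with trivial $T$, because curves can move to infinity in $\Y=\X\times\C$. We expect Theorems \ref{algebraicity} and \ref{rationality} to hold for all projective 3-orbifolds, but our argument does not prove this. A functional equation would require the walls below $\mu_0$, where the semistable objects are complexes rather than pairs.

By \eqref{symmetric}, irrationality can only come from curves along which the stabilizers act nontrivially on $K_{\X}$. In the presence of such curves, infinitely many $\nu$ may contribute to the equivariant theory, and we make no claim about the sum over $\nu$. Theorem \ref{irrationality} shows that a GW/PT correspondence for these orbifolds cannot in general be an equality of rational functions in the variables $q^v$. Theorem \ref{algebraicity} shows that the PT side still has an analytic continuation, with finitely many branches.

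\begin{thebibliography}{99}
\bibitem{AJ} R. Anderson and D. Joyce, \emph{The Pandharipande-Thomas rationality conjecture for superpositive curve classes on projective complex 3-manifolds}, arXiv:2604.05664.
\bibitem{BCR} S. V. Beentjes, J. Calabrese and J. V. Rennemo, \emph{A proof of the Donaldson-Thomas crepant resolution conjecture}, Invent. Math. 229 (2022).
\bibitem{BKLT} A. Bojko, N. Kuhn, H. Liu and F. Thimm, \emph{Wall-crossing for equivariant DT4 invariants}, arXiv:2608.23515.
\bibitem{Bri} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).
\bibitem{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey-Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999).
\bibitem{BCY} J. Bryan, C. Cadman and B. Young, \emph{The orbifold topological vertex}, Adv. Math. 229 (2012).
\bibitem{Cal} D. Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. 28 (2019).
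\bibitem{Good} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. 56 (1960).
\bibitem{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).
\bibitem{Joy} D. Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.
\bibitem{KM} I. Karpov and M. Moreira, \emph{Rationality and symmetry of stable pairs generating series of Fano 3-folds}, preprint, 2026.
\bibitem{KLT} N. Kuhn, H. Liu and F. Thimm, \emph{The 3-fold K-theoretic DT/PT vertex correspondence holds}, arXiv:2311.15697.
\bibitem{Lin1} Y. Lin, \emph{Moduli spaces of semistable pairs on projective Deligne-Mumford stacks}, arXiv:2006.16530.
\bibitem{Lin2} Y. Lin, \emph{The orbifold DT/PT vertex correspondence}, arXiv preprint, 2023.
\bibitem{Moc} T. Mochizuki, \emph{Donaldson type invariants for algebraic surfaces}, Lecture Notes in Math. 1972, Springer, 2009.
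\bibitem{Nir} F. Nironi, \emph{Moduli spaces of semistable sheaves on projective Deligne-Mumford stacks}, arXiv:0811.1949.
\bibitem{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023).
\bibitem{OP} D. Oprea and R. Pandharipande, \emph{Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics}, Geom. Topol. 25 (2021).
\bibitem{PP1} R. Pandharipande and A. Pixton, \emph{Descendents on local curves: rationality}, Compos. Math. 149 (2013).
\bibitem{PP2} R. Pandharipande and A. Pixton, \emph{Descendent theory for stable pairs on toric 3-folds}, J. Math. Soc. Japan 65 (2013).
\bibitem{PT1} R. Pandharipande and R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009).
\bibitem{PT2} R. Pandharipande and R. P. Thomas, \emph{The 3-fold vertex via stable pairs}, Geom. Topol. 13 (2009).
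\bibitem{Pard} J. Pardon, \emph{Universally counting curves in Calabi-Yau threefolds}, arXiv:2308.02948.
\bibitem{Park1} H. Park, \emph{Virtual pullbacks in Donaldson-Thomas theory of Calabi-Yau 4-folds}, arXiv:2110.03631.
\bibitem{Park2} H. Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.
\bibitem{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
\bibitem{Tha} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Toda} Y. Toda, \emph{Generating functions of stable pair invariants via wall-crossings in derived categories}, arXiv:0806.0062.
\bibitem{Zhou} Z. Zhou, \emph{Donaldson-Thomas theory of $[\C^2/\Z_{n+1}]\times\PP^1$}, arXiv:1510.00871.
\end{thebibliography}

\end{document}
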